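\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}

\begin{document}
\title{Measurement-based universal blind quantum computation with the minimum number of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In blind quantum computation (BQC), a client who handles one qubit at a time has a server run a computation that stays secret. Since 2013, the number of real parameters that she can hide per transmitted qubit has been known only to lie between one and two. We determine it. For unitaries the answer is one. Every exact protocol for a $D$-parameter family uses at least $D$ qubits, whatever the resource state and however much classical communication is allowed. Adding one vertex to each cell of the brickwork state gives a lattice that hides $g$ arbitrary two-qubit gates on $n$ wires with $9g+3n$ measured qubits, and this is exactly the minimum for brickwork circuits of depth at most $n$. An arbitrary $n$-qubit unitary costs exactly $4^n-1$ qubits. Negligible error lowers these costs only by a factor $1-o(1)$. For states the answer is two. We give a protocol that blindly prepares any $n$-qubit state with $(1+o(1))2^n$ qubits in expectation, half the previous cost, and prove it optimal. Finally, we show that hiding the wiring of shallow circuits has a nearly logarithmic overhead that no choice of measurement angles can avoid.
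\end{abstract}
\maketitle

\section{Introduction}

Blind quantum computation lets a weak client, Alice, use the quantum computer of a server, Bob, without telling him what it computes. It suffices that Alice can prepare single qubits \cite{BFK} or measure them \cite{MF}. Each such qubit must cross a quantum channel and join Bob's resource state, so their number is a basic cost of the task.

Several resource states have been designed to lower this cost. A cell of the brickwork state of Broadbent \emph{et al.} \cite{BFK} performs an elementary gate with eight measured qubits and two outputs. Zhang \cite{Zhang} replaced it by cells with four or six measured qubits, although Bob may then learn which kind of cell stands where. Other reductions appear in Refs.~\cite{Yang,Ma}. Recently, Takemura \emph{et al.} \cite{Takemura} gave a cell with 21 non-output qubits for an arbitrary two-qubit gate, and merged such cells with networks that permute the wires.

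Less is known about the minimum. The no-programming theorem \cite{NC} does not limit interactive protocols in general \cite{PDF}. Mantri \emph{et al.} \cite{Mantri} showed that a client who sends $q$ unentangled qubits can hide $q$ real parameters and cannot hide more than $2q$. Davies and Kay \cite{DK} found the exact cost for a client who may use entangled states or measurements. That cost is at most $2n$ on $n$ wires, so it does not capture growth with depth. Poshtvan \emph{et al.} \cite{Posh} ruled out several ways for Bob to expand the qubits that he receives.

In this paper we close the gap of Ref.~\cite{Mantri}. Its two ends turn out to be the answers to two different problems. A hidden \emph{unitary} needs one qubit per real parameter (Theorem 3). This gives exact costs, which we attain with a lattice of nine qubits per two-qubit gate (Theorems 2 and 4). A hidden \emph{state} needs only one qubit per two real parameters (Theorem 5). The same approach bounds the cost of hiding the wiring of a circuit (Theorem 6). The lower bounds also hold for ordinary measurement-based computation on any resource state.

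The lower bounds and the protocol for states are the main contributions. Performing one Pauli rotation with one qubit is a known technique \cite{RBB,Simmons}, and our masking of angles is that of Ref.~\cite{BFK}. Section \ref{sec:p} gives the protocols and their analysis, and Sec.~\ref{sec:c} compares them with earlier work. Longer proofs are in the appendices. Logarithms are to base two.

\section{Qubit-optimal universal BQC protocol}\label{sec:p}

\emph{Definition of the model.}---Alice holds a target $x$ from a public family. A target is either an $n$-qubit unitary $U$, to be applied to a register held by Bob, or an $n$-qubit state, to be prepared in that register. The input may carry a Pauli pad chosen by Alice. The output carries a Pauli pad that she can compute.

The parties may interact for any number of rounds and exchange unlimited classical data, including real numbers. In a quantum message, either Alice prepares a qubit and sends it, or Bob sends a qubit that Alice measures on arrival. She has no quantum memory. Bob may perform any finite-dimensional quantum operations. The \emph{cost} $q$ is the number of quantum messages in a run.

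Let $\ket\Omega$ be the standard maximally entangled state of the register and a reference, and write $\kket A=(A\otimes I)\ket\Omega$. The target vector $\ket x$ is $\kket U$ for a unitary and is the state itself otherwise. A protocol has \emph{error} $\epsilon$ if, for every $x$, its unpadded output $\varrho$ satisfies $\bra x\varrho\ket x\geq1-\epsilon$. For unitaries the input is taken to be $\ket\Omega$. The protocol is \emph{$\delta$-blind} if, for every strategy of Bob, his final state is within trace distance $\delta$ of a state independent of $x$. It is \emph{exact} if $\epsilon=\delta=0$.

\emph{Definition of the centred lattice.}---An architecture $\mathcal A$ is an ordered list of $g$ pairs of wires. Let $\mathcal F_{\mathcal A}$ be the family of circuits with arbitrary two-qubit gates at these places and arbitrary one-qubit gates anywhere. Let $g_w$ be the number of pairs containing wire $w$. The lattice is built as follows.

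1. Wire $w$ is a path with vertices $1,\dots,4g_w+4$. Its first vertex holds the input and its last vertex is the output.

2. The $h$th gate on a wire occupies the vertices $4h-1,\dots,4h+2$ of that wire.

3. If a gate occupies $a_1,\dots,a_4$ on one wire and $b_1,\dots,b_4$ on the other, add the edges $a_1b_1$ and $a_3b_3$.

4. For each gate, add a \emph{centre} vertex joined to $a_2$ and $b_2$.

5. Prepare the non-input vertices in $\ket+$ and apply CZ along every edge.

Without its centre, a cell is the brick of Ref.~\cite{BFK}. The number of non-output vertices is
\begin{equation}
\textstyle\sum_w(4g_w+3)+g=9g+3n .
\end{equation}

\emph{Protocol for unitaries.}---For a Pauli string $P$, let $R_P(\phi)=e^{-i\phi P/2}$. The protocol runs a public sequence of Clifford gates and rotations $R_P(\phi)$ whose angles are secret. Alice tracks the current pad $Q$.

1) For a Clifford gate, Bob applies the gate and Alice updates $Q$.

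2) For a rotation, Alice finds the sign $\sigma$ with $QP=\sigma PQ$ and uses one of the following two steps.

2A) \emph{Measuring client.} Bob prepares $\ket+$, uses it as the control of a controlled-$P$, and sends it. Alice applies $R_X(\sigma\phi)$ and measures $Z$, obtaining a bit $r$.

2B) \emph{Preparing client.} Alice sends $(\ket0+e^{i\kappa}\ket1)/\sqrt2$ with $\kappa$ uniform. Bob applies $\Pi_+\otimes I+\Pi_-\otimes X$, where $\Pi_\pm=(I\pm P)/2$. He measures her qubit in the $Z$ basis and reports the bit $s$. Alice picks a uniform bit $r$ and announces $\chi=\sigma\phi-(-1)^s\kappa+r\pi$ modulo $2\pi$. Bob applies $R_P(\chi)$.

3) Alice replaces $Q$ by $P^rQ$.

On the centred lattice, Bob sends the non-output vertices to a measuring client in circuit order. She treats each centre as in step 2A with $P=Z\otimes Z$. She measures each path vertex in the basis $(\ket0\pm e^{-i\sigma\phi}\ket1)/\sqrt2$, with $\sigma$ defined by $P=Z$. This is one-bit teleportation, which applies $HR_Z(\phi)$ up to a known pad \cite{BFK}. A preparing client runs the same circuit through step 2B.

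\emph{Protocol for states.}---Let $N=2^n$ and let $\ket\psi\in\mathbb C^N$ be the target. To \emph{emit} $z\in\mathbb C$, Alice sends the normalized qubit $\ket0+z\ket1$ with probability $(1+|z|^2)e^{-|z|^2}$, and otherwise announces a failure. We label the basis states of $N$ qubits by subsets of $\{1,\dots,N\}$. An attempt has four steps and ends at its first failure.

1) Alice draws a random circuit $W$ from the design specified in Appendix B, and a uniform phase $\alpha$. She sets $z=\sqrt n\,e^{i\alpha}W\psi$ and emits $z_1,\dots,z_N$.

2) Bob maps these qubits into a register with basis $\ket\bot,\ket1,\dots,\ket N$. He uses the Kraus operators
\begin{equation}\label{eq:M}
M_T=\frac{\ket\bot\bra T+\sum_{j\notin T}\ket j\bra{T\cup\{j\}}}{\sqrt{|T|+2}},
\end{equation}
completed by a failure outcome, and announces the subset $T$.

3) For each $j\in T$, Alice emits $z_j$ again. Bob applies the partial isometry $\ket\bot\ket1\mapsto\ket j$, $\ket i\ket0\mapsto\ket i$ for $i\neq j$ (including $i=\bot$), again completed by a failure outcome.

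4) Bob tests whether the register is $\ket\bot$, and announces a failure if it is.

The parties make at most $n^2$ independent attempts. After the first success, they apply $W^{-1}$ blindly using step 2B.

\emph{Analyses and proofs.}---We first treat the protocol for unitaries and then the lower bounds.

\emph{Theorem 1 (Correctness and blindness).} The protocol for unitaries is correct on every input and perfectly blind. It costs one qubit per rotation.

\emph{Proof:} In step 2A, outcome $r$ applies $P^rR_P(\sigma\phi)/\sqrt2$ up to a phase. In step 2B, outcome $s$ applies $R_P((-1)^s\kappa)/\sqrt2$ up to a phase, and Bob's rotation completes this to the same operator. Since $R_P(\sigma\phi)Q=QR_P(\phi)$, the update in step 3 is correct.

A measuring client sends nothing, so she is blind by no-signalling \cite{MF}. For a preparing client, consider the last rotation and fix all her earlier coins. In the branch where Bob reports $s$, change variables from $(\kappa,r)$ to $(\chi,r)$. The new pair is uniform. For fixed $\chi$, the two values of $r$ give orthogonal states of the transmitted qubit. Hence, in every branch, Bob's state is the same as if Alice had sent $I/2$ and an independent uniform angle.

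Once this replacement is made, the coins of the preceding rotation affect only that rotation's messages. By backward induction, all of Alice's messages can be replaced in this way. $\square$

\emph{Theorem 2 (Universality).} The following families have exact protocols, for either kind of client.

(a) $\mathcal F_{\mathcal A}$, at cost $9g+3n$. For a measuring client the resource is the centred lattice.

(b) All $n$-qubit unitaries, at cost $4^n-1$.

(c) The gates $I,X,Y,Z,S,T,H$ on the first of two wires, together with CNOT, at cost $4$.

\emph{Proof:} (a) Because $HR_ZH=R_X$, the odd vertices of a path perform $Z$ rotations and the even vertices perform $X$ rotations. One $H$ is left over at the end. The rungs meet odd vertices and act as CZ. A centre meets even vertices and acts as an $XX$ rotation. The rungs of a cell, together with $a_2$, $b_2$ and its centre, therefore perform
\begin{multline}
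\mathrm{CZ}\,R_{XI}(\alpha)R_{IX}(\beta)R_{XX}(\gamma)\,\mathrm{CZ}\\
=R_{XZ}(\alpha)R_{ZX}(\beta)R_{YY}(\gamma).
\end{multline}
Conjugation by $I\otimes H$ turns this into $R_{XX}(\alpha)R_{ZZ}(\beta)R_{YY}(-\gamma)$. Every two-qubit gate has this form up to one-qubit gates before and after it \cite{KC}. The remaining path vertices form the triples $(4h+1,4h+2,4h+3)$ for $0\leq h\leq g_w$. Each triple performs $R_ZR_XR_Z$, an arbitrary one-qubit gate. The last triple absorbs the leftover $H$.

(b) We recall the decomposition of Refs.~\cite{Bergholm,Kottmann}. Repeated cosine--sine decomposition writes $U$ as a product of $2^n-1$ one-qubit gates with fixed targets, each multiplexed by the other $n-1$ qubits. Each factor is a multiplexed $Z$ rotation, then a multiplexed $Y$ rotation, then a diagonal gate. Working in time order, absorb each diagonal gate into the next factor. A multiplexed rotation consists of $2^{n-1}$ Pauli rotations, and the last diagonal gate of $2^n-1$. The total is $(2^n-1)2^n+2^n-1=4^n-1$.

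(c) Use rotations about $YI$, $ZI$, $IX$ and $ZX$. Pauli gates only change the pad. The gates $S$ and $T$ are $Z$ rotations, $H=XR_Y(\pi/2)$, and $\mathrm{CNOT}\propto R_{ZI}(\pi/2)R_{IX}(\pi/2)R_{ZX}(-\pi/2)$. $\square$

Both lower bounds rest on the following reduction to a single linear map.

\emph{Lemma 1.} Take a $\delta$-blind protocol with error $\epsilon$ and a finite set $\Theta$ of its targets. For any target of Alice, except with probability $2\sqrt\epsilon+3\delta$, the cost $q$ of the run has the following property. There are a linear map $K$ on $(\mathbb C^2)^{\otimes q}$ and a set $S\subseteq\Theta$ with $|S|\geq|\Theta|/2^{4n+1}$ such that, for each $x\in S$, some product vector $\psi_x$ has $K\psi_x\neq0$ and, after normalization, $K\psi_x$ is within trace distance $\epsilon^{1/4}$ of $\ket x$.

\emph{Proof:} Refine Bob's operations so that each outcome has one Kraus operator, and let him measure every system that he discards. His \emph{record} $\tau$ consists of these outcomes and all classical messages. It determines $q$. Keeping $\tau$ is a possible strategy for Bob, so its distribution $\nu_x$ is within $\delta$ of a fixed distribution $\nu$.

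Refine Alice's preparations to pure states and her measurements to rank one. Condition on $\tau$ and on her private history. Each step now applies an operator fixed by $\tau$, appends a vector $\psi_j\in\mathbb C^2$, or contracts a qubit with a row vector $\psi_j^{\mathsf T}$. Every step is linear in its $\psi_j$. The unpadded output is therefore proportional to
\begin{equation}
VK_\tau(\psi_1\otimes\cdots\otimes\psi_q),
\end{equation}
where the linear map $K_\tau$ depends only on $\tau$. The operator $V$ removes the output pad and accounts for the input pad, which can be moved to the reference. It is a Pauli operator on at most $2n$ qubits, so it takes at most $16^n$ values up to phase.

Call $\tau$ \emph{good} for $x$ if some such vector is nonzero and within trace distance $\epsilon^{1/4}$ of $\ket x$. The mean infidelity is at most $\epsilon$, so Markov's inequality shows that $\tau$ is good with $\nu_x$-probability at least $1-\sqrt\epsilon$. Its $\nu$-probability of being good is then at least $1-\sqrt\epsilon-\delta$.

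By Markov's inequality again, $\tau$ is good for at least half of $\Theta$, except with $\nu$-probability $2\sqrt\epsilon+2\delta$. Passing from $\nu$ to the actual distribution adds $\delta$. For such a $\tau$, one value of $V$ serves at least $|\Theta|/(2\cdot16^n)$ targets. Take $K=VK_\tau$. $\square$

Call a family \emph{$(D,B)$-regular}, with $B\geq1$, if there are orthonormal vectors $e_0,\dots,e_D$ and a holomorphic map $\Phi$ on $\{\theta\in\mathbb C^D:\|\theta\|_1<1/B\}$ such that
\begin{equation}\label{eq:reg}
\Big\|\Phi(\theta)-e_0-\sum\nolimits_j\theta_je_j\Big\|\leq B\|\theta\|_1^2,
\end{equation}
and $\Phi(\theta)$ is a nonzero multiple of a target vector whenever $\theta$ is real.

\emph{Theorem 3 (One parameter per qubit).} Take a $\delta$-blind protocol with error $\epsilon$ for a $(D,B)$-regular family. Let $m\geq2$ be an integer with $2^{15}BD^3m\,\epsilon^{1/4}\leq1$. Then, except with probability $2\sqrt\epsilon+3\delta$,
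\begin{equation}\label{eq:main}
q\geq\frac{D\log m-4n-2}{\log(111Dm)} .
\end{equation}
An exact protocol has $q\geq D$ almost surely. In particular, this holds for every real-analytic family of unitaries whose derivative, modulo global phase, has real rank $D$ at some point.

\emph{Proof:} Appendix A constructs a grid $\Theta$ of $m^D$ targets for which every set $S$ as in Lemma 1 satisfies $\frac34|S|\leq(111Dm)^q$. This gives Eq.~\eqref{eq:main}. For an exact protocol, let $m\to\infty$.

For the last claim, place the point at $\theta=0$, keep $D$ independent coordinates, and choose the phase so that $\det U(\theta)$ is constant. Then $U(0)^\dagger\partial_jU(0)=iH_j$, where the $H_j$ are Hermitian, traceless and independent over $\mathbb R$. Their Gram matrix $\mathrm{tr}(H_jH_l)/2^n$ is real. A \emph{real} linear change of coordinates therefore makes them orthonormal. Take $e_0=\kket{U(0)}$ and $e_j=i\kket{U(0)H_j}$, and let $\Phi$ be the holomorphic extension of $\kket{U(\theta)}$. Equation \eqref{eq:reg} holds for large enough $B$. $\square$

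A qubit has two real parameters but only one complex parameter, and the output depends holomorphically on it. The last paragraph of the proof shows that $D$ real directions in the unitary group are independent over $\mathbb C$. This is where the factor of two is gained.

\emph{Theorem 4 (Optimality).} The minimum cost of an exact protocol is

(a) $D=9g+3n$ for $\mathcal F_{\mathcal A}$, if $\mathcal A$ is the nearest-neighbour brickwork of depth at most $n$, or any architecture in which no pair is repeated;

(b) $D=4^n-1$ for all $n$-qubit unitaries.

In both cases, a protocol with $\epsilon=\delta=2^{-\lambda}$ has expected cost at least $D[1-O(\lambda^{-1}\log D)]$.

\emph{Proof:} Theorem 2 gives the upper bounds. Suppose that a family contains all the unitaries $C\prod_{j=1}^De^{i\theta_jQ_j}$, with $C$ fixed and the $Q_j$ distinct nonidentity Pauli strings. Take $e_0=\kket C$ and $e_j=i\kket{CQ_j}$. With $s=\|\theta\|_1\leq1$, the remainder in Eq.~\eqref{eq:reg} is at most $e^s-1-s\leq s^2$. So the family is $(D,1)$-regular. For (b), use all nonidentity strings.

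For (a), we expand around a Clifford circuit, as in Ref.~\cite{Haferkamp}. Put a token on each wire, and set each gate to the identity or to SWAP so that no two tokens meet twice. If no pair is repeated, identities do this.

For the brickwork, use SWAP everywhere. The first $n$ layers form the odd--even transposition sorting network, which has $\binom n2$ comparators \cite{Knuth}. It sorts the reversed list, which has $\binom n2$ inversions. On that list every comparator must therefore swap, and every pair of tokens meets exactly once.

Now insert the nine weight-two Pauli rotations at each gate, and three one-qubit rotations at the start of each wire. Move all SWAP gates to the end of the circuit. The axes at a gate become the nine weight-two strings on the starting wires of its two tokens. All $9g+3n$ axes are thus distinct.

For the last claim, put $m=\lfloor2^{\lambda/4-15}/D^3\rfloor$ in Eq.~\eqref{eq:main} and use $D\geq3n$. If $m<2$, then $\lambda=O(\log D)$ and the claim is trivial. $\square$

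\emph{Theorem 5 (Two parameters per qubit for states).} For all sufficiently large $n$, the protocol for states prepares an arbitrary $n$-qubit state with $\epsilon,\delta\leq2^{-n^2}$ and expected cost $[1+O(1/n)]2^n$. Every protocol with these error bounds has expected cost at least $[1-O(1/n)]2^n$.

\emph{Proof:} The protocol is analysed in Appendix B. The map $\Phi(\theta)=\ket0+\sum_{j=1}^{2^n-1}\theta_j\ket j$ shows that the family of all states is $(2^n-1,1)$-regular. Apply Eq.~\eqref{eq:main} with $m=\lfloor2^{n^2/4-3n-15}\rfloor$. $\square$

\emph{Theorem 6 (Hidden wiring).} Let $d\leq\sqrt n$ and $k=\lceil(d+1)\log n\rceil+2$. Consider depth-$d$ circuits in which each layer of two-qubit gates acts on a secret matching of the wires. Every protocol with $\delta\leq1/10$ and $\epsilon\leq(16k)^{-2}$ has expected cost
\begin{equation}
\Omega\!\left(\frac{nd\log n}{\log(d\log n)}\right),
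\end{equation}
even if all gates are CZ.

\emph{Proof:} See Appendix C. $\square$

For $n$ a power of two, standard routing gives a nearly matching protocol. Put a Bene\v s network \cite{Benes} before each layer and after the last one. Theorem 2(a) then gives cost at most $9(d+1)n\log n+3n$. At polylogarithmic depth, this is optimal up to a factor $O(\log\log n)$.

\emph{Extensions.}---Ordinary measurement-based computation with $q$ adaptive single-qubit measurements, fixed outputs and Pauli byproducts satisfies Lemma 1 with $\delta=0$. Indeed, its output is multilinear in the measured basis vectors, in whatever order they are chosen. All our lower bounds therefore apply to every fixed resource state.

Suppose instead that Alice prepares or measures $b$ qubits jointly. Each $\psi_j$ then has $2^b$ components, and the dimension $k+1$ per message in Appendix A becomes at most $(k+1)^{2^b-1}$. An exact protocol thus needs at least $D/(2^b-1)$ messages. This matches the rate of $2^b-1$ parameters per message achieved in Ref.~\cite{Mantri}, whose upper bound on the rate was twice as large.

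\emph{Verifiability.}---With inputs $\ket+$, the centred lattice is a graph state, so known tests apply without trap vertices. In the test of Markham and Krause \cite{MK}, Bob sends $M$ copies, including their outputs. Alice computes on a random copy and measures a random stabilizer on each of the others. The probability that the tests pass while the chosen copy fails the projection onto the graph state is at most $1/M$. A constant number of copies thus gives a constant completeness--soundness gap, the level of verification considered in Ref.~\cite{Zhang}.

\section{Conclusions}\label{sec:c}

We compare the results with the closest work and then state their limits.

For the gate set of Ref.~\cite{Zhang}, Theorem 2(c) uses four qubits for every gate, including $H$ and CNOT, where that work uses six. It also hides the type of gate. For an arbitrary two-qubit gate, the centred lattice uses nine measured qubits per cell, plus three per wire. The stand-alone cell of Ref.~\cite{Takemura} uses 21, and Theorem 4 shows that our count cannot be lowered. We had access only to excerpts of Ref.~\cite{Takemura}, and do not compare Theorem 6 with any lower bound it may contain.

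Reference \cite{Mantri} placed the number of hidden parameters per qubit between one and two. We have shown that it is one for unitaries and asymptotically two for states. An $n$-qubit state has $2^{n+1}-2$ real parameters, so Theorem 5 halves the cost of protocols that spend one qubit per rotation.

Our lower bounds concern quantum outputs and do not cover a client who wants only a classical answer. Theorem 5 counts qubits in expectation and has statistical blindness. For architectures outside Theorem 4, we place the exact cost only between the dimension of $\mathcal F_{\mathcal A}$ and $9g+3n$. It remains open whether the denominator in Theorem 6 can be removed.

\section*{APPENDIX A}

We prove the estimate used in Theorem 3. The idea is to compare the dimensions of spaces of degree-$k$ polynomials. Passing to many copies of a program is also the basis of the programming bound of Ref.~\cite{YRC}.

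Put $\eta=\epsilon^{1/4}\leq2^{-15}/(BD^3m)$ and $\rho=1/(64BD^2)$. On $\mathbb C^D$ we use the maximum norm. For a vector $v$ with $\langle e_0|v\rangle\neq0$, define $z(v)\in\mathbb C^D$ by $z_j(v)=\langle e_j|v\rangle/\langle e_0|v\rangle$. Let $f(\theta)=z(\Phi(\theta))$ and $h(\theta)=f(\theta)-\theta$.

\emph{A holomorphic inverse.} For $\|\theta\|\leq4\rho$, the remainder in Eq.~\eqref{eq:reg} is at most $16BD^2\rho^2=\rho/4$. Hence
\begin{equation}
\|h(\theta)\|\leq\frac{(\rho/4)(1+4\rho)}{1-\rho/4}\leq\frac\rho2 .
\end{equation}
By Cauchy's estimate, $h$ is $\frac12$-Lipschitz on $\|\theta\|\leq3\rho$. For $\|z\|\leq2\rho$, the map $\theta\mapsto z-h(\theta)$ is therefore a contraction of that polydisc into itself.

Let $G(z)$ be its fixed point. As a uniform limit of iterates, $G$ is holomorphic in the interior. It is $2$-Lipschitz and satisfies $\|G\|\leq3\rho$. By uniqueness, $G(f(\theta))=\theta$ for $\|\theta\|\leq\rho$.

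\emph{The grid.} Let $\Theta$ consist of the targets at $\theta_a=\rho a/(4m)$, for $a\in\{0,\dots,m-1\}^D$. Then $\|f(\theta_a)\|\leq3\rho/4$. Let $K$ and $S$ be as in Lemma 1, and fix $a\in S$.

Let $u$ and $v$ be the normalizations of $\Phi(\theta_a)$ and $K\psi_a$, with phases chosen so that $\|u-v\|\leq\sqrt2\,\eta$. Equation \eqref{eq:reg} gives $|\langle e_0|u\rangle|\geq255/258$, and so $|\langle e_0|v\rangle|\geq0.98$. The point $\zeta_a=z(v)$ thus satisfies
\begin{equation}
\|\zeta_a-f(\theta_a)\|\leq\frac{\sqrt2\,\eta(1+\rho)}{0.98}\leq2\eta .
\end{equation}
It follows that $\|\zeta_a\|\leq\rho$ and $\|G(\zeta_a)-\theta_a\|\leq4\eta$.

\emph{Polynomials that imitate Fourier modes.} For $l\in\{0,\dots,m-1\}^D$, put
\begin{equation}
F_l(z)=\exp[\,8\pi i\,l\cdot G(z)/\rho\,].
\end{equation}
At $\zeta_a$, the exponent differs from $2\pi i\,l\cdot a/m$ by at most $32\pi Dm\eta/\rho\leq\pi/16$. Hence $F_l(\zeta_a)$ is within $e^{\pi/16}-1<\frac14$ of $e^{2\pi i\,l\cdot a/m}$.

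On $\|z\|\leq2\rho$ we have $|F_l|\leq e^{24\pi Dm}$. Let $p_l$ be the Taylor polynomial of $F_l$ of total degree $k=110Dm$. For $\|z\|\leq\rho$, Cauchy's estimate applied to $t\mapsto F_l(tz)$ gives
\begin{equation}
|F_l(z)-p_l(z)|\leq e^{24\pi Dm}\,2^{-k}<\tfrac14 .
\end{equation}
Every entry of the matrix $E_{al}=p_l(\zeta_a)$, with $a\in S$, is therefore within $\frac12$ of $e^{2\pi i\,l\cdot a/m}$.

\emph{Two estimates of the rank.} Let $\Pi$ project onto the row space of $E$. The normalized Fourier rows $r_a$ are orthonormal, and each is within distance $\frac12$ of that space. Thus
\begin{equation}
\operatorname{rank}E\geq\sum\nolimits_{a\in S}\|\Pi r_a\|^2\geq\tfrac34|S| .
\end{equation}

Now multiply row $a$ by $\langle e_0|K\psi_a\rangle^k\neq0$, which preserves the rank. Column $l$ then lists the values at the $\psi_a$ of the function $\langle e_0|K\psi\rangle^kp_l(z(K\psi))$. This function is a homogeneous polynomial of degree $k$ in $K\psi$. It is therefore homogeneous of degree $k$ in each of the $q$ two-component factors of $\psi$. Such polynomials form a space of dimension $(k+1)^q$. Hence $\frac34|S|\leq(k+1)^q\leq(111Dm)^q$. $\square$

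\section*{APPENDIX B}

We analyse the protocol for states. Encoding a state in the amplitudes of weak coherent pulses is due to Arrazola and L\"utkenhaus \cite{AL}, and phase-randomized pulses were used for BQC in Ref.~\cite{DKL}. Here the pulses are truncated to qubits. Step 3 restores the amplitudes lost through this truncation.

We use the following theorem of Brand\~ao, Harrow and Horodecki \cite{BHH}. A circuit $W$ of $\mathrm{poly}(n,t,\log(1/\delta_0))$ Haar-random gates on randomly chosen neighbouring pairs is a $\delta_0$-approximate unitary $t$-design. In particular, for $r\leq t$, the average of $r$ copies of $W\ket\psi$ is within trace distance $\delta_0$ of the Haar average.

Take $t=3n^2$ and $\delta_0=2^{-2n^2}$. Embed each gate in a sweep over all neighbouring pairs, with identities elsewhere. The architecture of $W^{-1}$ is then fixed, and Theorem 2(a) applies it at cost $\mathrm{poly}(n)$.

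\emph{Correctness.} The operator $\sum_TM_T^\dagger M_T$ is diagonal. Its entry at a subset of size $s$ is $\frac1{s+2}+\frac s{s+1}\leq1$, so Eq.~\eqref{eq:M} can be completed to an instrument.

Write $y_j=|z_j|^2$, so that $\sum_jy_j=n$, and write $z_T=\prod_{j\in T}z_j$. A successful emission contributes the unnormalized vector $e^{-y_j/2}(\ket0+z_j\ket1)$. After step 1, Bob therefore has $e^{-n/2}\sum_Sz_S\ket S$. After outcome $T$ in step 2, he has
\begin{equation}
\frac{e^{-n/2}z_T}{\sqrt{|T|+2}}\Big(\ket\bot+\sum\nolimits_{j\notin T}z_j\ket j\Big).
\end{equation}
For each $j\in T$, step 3 adds the missing term $z_j\ket j$ and multiplies the vector by $e^{-y_j/2}$. Step 4 removes $\ket\bot$. A successful attempt thus leaves exactly $W\ket\psi$, and the final stage leaves $\ket\psi$ under a known pad.

\emph{Success probability.} Summing the squared norms over $T$, and using $1/(|T|+2)=\int_0^1u^{|T|+1}du$, gives
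\begin{equation}
p=ne^{-n}\int_0^1u\prod_j\big(1+uy_je^{-y_j}\big)\,du .
\end{equation}
The inequality $\ln(1+w)\geq w-w^2/2$ gives $\ln(1+uye^{-y})\geq uy-\frac32y^2$ for $0\leq u\leq1$. Also $\int_0^1ue^{un}du\geq e^n(n-1)/n^2$. Hence
\begin{equation}
p\geq\Big(1-\frac1n\Big)e^{-\frac32\sum_jy_j^2}\geq1-\frac1n-\frac32\sum_jy_j^2 .
\end{equation}
By the design property for two copies, the mean of $\sum_jy_j^2$ is at most $n^2[2/(N+1)+\delta_0]$. For large $n$, an attempt therefore fails with probability at most $2/n$. All $n^2$ attempts fail with probability at most $2^{-n^2}$, which bounds $\epsilon$.

\emph{Cost.} The operator $M_T^\dagger M_T$ is diagonal and supported on supersets of $T$. So the mean of $|T|$ is at most the mean Hamming weight of the first $N$ qubits, which is at most $\sum_jy_j=n$. The attempts are independent, and the expected total cost is at most
\begin{equation}
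\frac{2^n+n}{1-2/n}+\mathrm{poly}(n)=[1+O(1/n)]2^n .
\end{equation}

\emph{Blindness.} By the proof of Theorem 1, Alice's messages in the final stage can be replaced by messages independent of $W$ and $\psi$.

Consider one attempt. Emitting $z_j$ has the same effect as a fixed measurement on the coherent state $e^{-y_j/2}\sum_rz_j^r\ket r/\sqrt{r!}$. The measurement asks whether the photon number is at most one, and the remaining qubit is sent if it is. Each $z_j$ is emitted at most twice, whichever set $T$ Bob announces. His entire view of the attempt, including Alice's announcements of failure, can thus be generated from the $2N$-mode coherent state with amplitudes $(z,z)$, without further knowledge of $z$.

Averaging over $\alpha$ turns this state into a mixture over the total photon number $r$, which is Poisson with mean $2n$. Its $r$-photon component is a fixed isometric image of $(W\ket\psi)^{\otimes r}$. For $r\leq t$, the average over $W$ is within $\delta_0$ of a state independent of $\psi$. Moreover,
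\begin{equation}
\Pr[r>t]\leq2^{-t}\,\mathbb E[2^r]=2^{-t}e^{2n}\leq\delta_0
\end{equation}
for $n\geq3$. Summing over the $n^2$ independent attempts gives $\delta\leq2n^2\delta_0\leq2^{-n^2}$. $\square$

\section*{APPENDIX C}

We prove Theorem 6. Put $s=\lfloor n/(2d)\rfloor$ and choose disjoint blocks $L_1,\dots,L_d,R_1,\dots,R_d$ of $s$ wires each. In layer $t$, apply CZ gates along a bijection from $L_i$ to $R_{i+t}$ for every $i$, with indices modulo $d$. The resulting bipartite graph determines all the bijections. This gives a set $\Theta$ of $(s!)^{d^2}$ targets.

Each target can be identified from $k$ copies of its target vector, by a simple form of the graph-state learning of Ref.~\cite{MS}. CNOT gates from the register to the reference convert a copy into the graph state. Measure the $R$ wires in the $Z$ basis and the $L$ wires in the $X$ basis. The result is a uniform string $v$ together with $\Gamma v$, where $\Gamma$ is the biadjacency matrix over $\mathbb F_2$.

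Each row of $\Gamma$ has $s^d$ possible values, and a wrong value agrees with all $k$ samples with probability $2^{-k}$. The identification therefore fails with probability at most $ns^d2^{-k}\leq\frac14$. Let $\{E_x\}$ denote this measurement.

Apply Lemma 1, and let $v_x$ be the normalization of $K\psi_x$ for $x\in S$. The state $v_x^{\otimes k}$ is within trace distance $\sqrt k\,\epsilon^{1/4}\leq\frac14$ of $\ket x^{\otimes k}$. It therefore gives outcome $x$ with probability at least $\frac12$.

All these states lie in the image under $K^{\otimes k}$ of a tensor product of $q$ symmetric subspaces, each of dimension $k+1$. If $\Pi$ projects onto this image, then
\begin{equation}
\tfrac12|S|\leq\sum\nolimits_{x\in S}\mathrm{tr}(E_x\Pi)\leq(k+1)^q .
\end{equation}
Except with probability $2\sqrt\epsilon+3\delta<\frac12$, we thus have
\begin{equation}
q\geq\frac{d^2\log(s!)-4n-2}{\log(k+1)} .
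\end{equation}
For $d\leq\sqrt n$ and large $n$, we have $s\geq n/(4d)$ and $\log(s!)\geq s\log(s/e)$. The numerator is then $\Omega(nd\log n)$, and the denominator is $O(\log(d\log n))$. $\square$

\begin{thebibliography}{99}
\bibitem{BFK} A. Broadbent, J. Fitzsimons, and E. Kashefi, in \emph{Proc. 50th IEEE FOCS} (2009), p.~517.
\bibitem{MF} T. Morimae and K. Fujii, Phys. Rev. A \textbf{87}, 050301(R) (2013).
\bibitem{Zhang} X. Zhang, \emph{Measurement-based universal blind quantum computation with minor resources}, arXiv:1801.03090.
\bibitem{Yang} Z. Yang, M.-Q. Bai, and Z.-W. Mo, \emph{The brickwork state with fewer qubits in blind quantum computation}, Quantum Inf. Process. \textbf{21} (2022).
\bibitem{Ma} S. Ma, C. Zhu, X. Liu, H. Li, and S. Li, Phys. Rev. A \textbf{109}, 012606 (2024).
\bibitem{Takemura} K. Takemura, T. Yoshida, F. Yoshihara, and Y. Takeuchi, \emph{Near-optimal embedding of quantum circuits into graph state}, arXiv:2611.37778.
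\bibitem{NC} M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. \textbf{79}, 321 (1997).
\bibitem{PDF} C. A. P\'erez-Delgado and J. F. Fitzsimons, Phys. Rev. Lett. \textbf{114}, 220502 (2015).
\bibitem{Mantri} A. Mantri, C. A. P\'erez-Delgado, and J. F. Fitzsimons, Phys. Rev. Lett. \textbf{111}, 230502 (2013).
\bibitem{DK} E. Davies and A. Kay, \emph{Communication-optimal blind quantum protocols}, arXiv:2510.07112.
\bibitem{Posh} A. Poshtvan, O. Lapiha, M. Doosti, D. Leichtle, L. Music, and E. Kashefi, \emph{Selectively blind quantum computation}, arXiv:2504.17612.
\bibitem{RBB} R. Raussendorf, D. E. Browne, and H. J. Briegel, Phys. Rev. A \textbf{68}, 022312 (2003).
\bibitem{Simmons} W. Simmons, Electron. Proc. Theor. Comput. Sci. \textbf{343}, 50 (2021).
\bibitem{KC} B. Kraus and J. I. Cirac, Phys. Rev. A \textbf{63}, 062309 (2001).
\bibitem{Bergholm} V. Bergholm, J. J. Vartiainen, M. M\"ott\"onen, and M. M. Salomaa, Phys. Rev. A \textbf{71}, 052330 (2005).
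\bibitem{Kottmann} K. Kottmann, D. Wierichs, G. Alonso-Linaje, and N. Killoran, arXiv:2603.20376.
\bibitem{Haferkamp} J. Haferkamp, P. Faist, N. B. T. Kothakonda, J. Eisert, and N. Yunger Halpern, Nat. Phys. \textbf{18}, 528 (2022).
\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol.~3, 2nd ed. (Addison-Wesley, 1998), Sec.~5.3.4.
\bibitem{Benes} V. E. Bene\v s, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic} (Academic Press, 1965).
\bibitem{MK} D. Markham and A. Krause, Cryptography \textbf{4}, 3 (2020).
\bibitem{YRC} Y. Yang, R. Renner, and G. Chiribella, Phys. Rev. Lett. \textbf{125}, 210501 (2020).
\bibitem{AL} J. M. Arrazola and N. L\"utkenhaus, Phys. Rev. A \textbf{90}, 042335 (2014).
\bibitem{DKL} V. Dunjko, E. Kashefi, and A. Leverrier, Phys. Rev. Lett. \textbf{108}, 200502 (2012).
\bibitem{BHH} F. G. S. L. Brand\~ao, A. W. Harrow, and M. Horodecki, Commun. Math. Phys. \textbf{346}, 397 (2016).
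\bibitem{MS} A. Montanaro and C. Shao, \emph{Quantum algorithms for learning a hidden graph and beyond}, arXiv:2011.08611.
\end{thebibliography}
\end{document}
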